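\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\ba}{{\bf a}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\title{Persistence exponents of autoregressive processes\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the persistence exponent
$$\lambda=\lim_{n\to\infty}\P_\mu(Z_1\ge0,\ldots,Z_n\ge0)^{1/n}$$
of an AR($p$) process exists for every coefficient vector in $\R^p$, stable or not. The innovations may have any density whose right tail has all moments, and $\mu$ is any light-tailed initial distribution of full support. The answer depends on the largest positive root $R$ of the characteristic polynomial. For $R<1$ the exponent is an eigenvalue, and for $R\ge1$ we obtain a closed formula. We find all points at which $\lambda$ is continuous in the coefficients. Finally, we show that no finite number of moments guarantees the existence of $\lambda$ for all AR processes.
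\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K$ be the kernel of a Markov chain killed on leaving a set $S$, and let $\mu$ be a probability measure on $S$. The chance of surviving $n$ steps is $\pi_n=\pi_n(\mu):=\int_SK^n\one\dd\mu$. The limit of $\pi_n^{1/n}$, when there is one, is the \emph{persistence exponent}. Our subject is this limit for the autoregressive process
\begin{equation}\label{eq:AR}
Z_n=a_1Z_{n-1}+\cdots+a_pZ_{n-p}+\xi_n,\qquad n\ge1,
\end{equation}
killed when it becomes negative. See \cite{AS} for a survey of persistence problems.

Aurzada, Mukherjee and Zeitouni \cite{AMZ} proved that the exponent exists when a power of $K$ is compact. From this they deduced existence and continuity in two regions of coefficients: $\ba\le{\bf0}$, and $\sum|a_j|<1$. In the second region they assumed exponential tails for the innovation density and for $\mu$. They also showed that the exponent is $1$ when $\ba\ge{\bf 0}$ and $\sum a_j>1$.

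Much more is now known for $p=1$. For $a_1\in(0,1)$, Hinrichs, Kolb and Wachtel \cite{HKW} obtained the exponent under weak moment conditions and without a density, as well as exact asymptotics under stronger conditions. See also \cite{ABRS,DS}. The stationary Gaussian case is covered, for any $p$, by \cite{FFM}. The general criteria for quasi-stationarity in \cite{CV,GNW,Vil} apply once a suitable Lyapunov function is available. For general coefficients, the closest works are those of Baumgarten \cite{Bau} and of Dembo, Ding and Yan \cite{DDY}. The former gives exponential upper bounds for several classes of unstable processes. The latter classifies the order of decay of $\pi_n$ for all Gaussian AR processes, and points out that this does not establish the existence of the exponent in the exponential regime.

We treat all coefficient vectors. The starting point is that, along a non-negative path, only the \emph{positive} characteristic roots can produce growth. If these lie below $1$, the killed chain has polynomial Lyapunov functions even when the process is explosive. If they do not, the chain survives by escaping to infinity, and we compute the cost of suppressing the faster oscillating modes.

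The paper is organized as follows. Section~\ref{sec:abstract} gives an abstract criterion. Section~\ref{sec:AR} contains the main results, and Section~\ref{sec:ex} lists some explicit exponents. The proofs are in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\subsection{Existence and continuity of the exponent}\label{sec:abstract}

Let $S$ be a metric space and let $V:S\to[1,\infty)$ be continuous with compact sublevel sets. Write $\cB_V$ for the space of measurable functions with $\|f\|:=\sup|f|/V<\infty$. A measure has \emph{full support} if it charges every non-empty open subset of $S$.

\begin{thm}\label{thm:abstract}
Let $(K_a)$ be sub-Markov kernels on $S$, indexed by a metric space. Assume that for some $N\ge1$, $\beta\in(0,1)$ and $C<\infty$:
\begin{enumerate}
\item[(i)] $K_aV\le CV$ and $K_a^NV\le\beta^NV+C$ for all $a$;
\item[(ii)] $\int V\dd|K_{a'}^N(x',\cdot)-K_a^N(x,\cdot)|\to0$ whenever $(a',x')\to(a,x)$.
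\end{enumerate}
Let $r(a)$ be the spectral radius of $K_a$ on $\cB_V$. Then $a\mapsto\max(r(a),\beta)$ is continuous, and $\limsup\pi_n^{1/n}\le r(a)$ whenever $\mu(V)<\infty$.

If $r(a)>\beta$, then $r(a)$ is an eigenvalue of $K_a$ with a non-negative continuous eigenfunction in $\cB_V$, and $\pi_n^{1/n}\to r(a)$ for every $\mu$ of full support with $\mu(V)<\infty$.
\end{thm}

This variant of the criterion of \cite{AMZ} is only a tool for us. It is known that conditions like (i) and (ii) give quasi-compactness \cite{Wu,HKW,GNW,Vil}, and the continuity statement is in the spirit of \cite{KL}. We include a short proof of the form we need.

\section{Results for AR processes}\label{sec:AR}

Fix $\ba=(a_1,\ldots,a_p)\in\R^p$. The innovations $\xi_n$ in \eqref{eq:AR} are i.i.d.\ copies of a variable $\xi$ with density $\phi$. The vectors $X_n:=(Z_{n-p+1},\ldots,Z_n)$ form a Markov chain. Its starting point $X_0$ is independent of the innovations and has law $\mu$ on $S:=[0,\infty)^p$. We write $|x|$ for the maximum norm and set
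$$\Omega_n:=\{Z_1\ge0,\ldots,Z_n\ge0\},\qquad \pi_n=\P_\mu(\Omega_n),$$
$$Kf(x):=\int_0^\infty f(x_2,\ldots,x_p,z)\,\phi\Big(z-\sum_{j=1}^pa_jx_{p+1-j}\Big)\dd z .$$

Let $z_1,\ldots,z_p$ be the roots, with multiplicity, of $Q(z):=z^p-\sum_ja_jz^{p-j}$. Let $R=R(\ba)$ be the largest positive real root, and put $R=0$ if there is none. When $R>0$, denote its multiplicity by $m$. With $\bar R:=\max(R,1)$, define
$$D:=\#\{j:|z_j|>\bar R\},\qquad \Delta(\ba):=\prod_{j:\,|z_j|>\bar R}\frac{\bar R}{|z_j|}.$$
Finally, let $\Lambda(\theta):=\log\E e^{\theta\xi}$ and
$$\kappa_m:=\exp\Big(\inf_{\theta\ge0}\int_0^1\Lambda(\theta t^{m-1})\dd t\Big)\in[0,1].$$
By convexity, $\kappa_m<1$ if and only if $\kappa_1<1$, that is, if and only if $\Lambda(\theta)<0$ for some $\theta>0$. This does not happen when $\E\xi\ge0$.

\subsection{Existence of the exponent}

\begin{thm}\label{thm:main}
Let $\ba\in\R^p$ be arbitrary, and let $\E(\xi^+)^s<\infty$ for all $s>0$. Let $\mu$ have full support and finite moments of all orders. If $R=1$ and $\kappa_1<1$, assume in addition that $\int e^{t|x|}\dd\mu<\infty$ for all $t$. Then $\lambda(\ba):=\lim_n\pi_n^{1/n}$ exists and does not depend on $\mu$. Moreover:
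\begin{enumerate}
\item[(a)] If $R>1$, then $\lambda(\ba)=\Delta(\ba)$.
\item[(b)] If $R=1$, then $\lambda(\ba)=\kappa_m\Delta(\ba)$.
\item[(c)] If $R<1$, then $\lambda(\ba)\le\Delta(\ba)$. We have $\lambda(\ba)>0$ if $\P(\xi>0)>0$, and $\lambda(\ba)<1$ if $\P(\xi<0)>0$. When $\lambda(\ba)>0$, it is the largest eigenvalue of $K$ on functions of polynomial growth, and it has a non-negative continuous eigenfunction.
\end{enumerate}
If $\phi>0$ almost everywhere, $\mu$ need not have full support.
\end{thm}

\begin{remark}
a) Case (c) contains both regions of \cite{AMZ}, all stable processes, and all unstable ones with no root in $[1,\infty)$.\\
b) The last sentence allows $X_0=0$ with Gaussian innovations. So the exponent exists throughout the exponential regime of \cite[Theorem 1.1(b)]{DDY}.\\
c) The extra condition for $R=1$ cannot be dropped. For a random walk with $\mathcal N(-b,1)$ steps, $b>0$, we have $\kappa_1=e^{-b^2/2}$. If $Z_0$ is exponential with rate $t<b/4$, then for large $n$ we have $\pi_n\ge\frac12\P(Z_0>2bn)=\frac12e^{-2btn}$, which decays more slowly than $\kappa_1^n$.
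\end{remark}

\subsection{Continuity of the exponent}

\begin{thm}\label{thm:cont}
Fix $\phi$ as in Theorem~\ref{thm:main}. The function $\lambda:\R^p\to[0,1]$ is continuous at $\ba$ if and only if one of the following holds:
$$R<1;\qquad\qquad R=1\text{ and }\kappa_1=1;\qquad\qquad R>1\text{ and $m$ is odd}.$$
\end{thm}

\subsection{Heavy tails}

For a given $\ba$, less integrability may be enough.

\begin{thm}\label{thm:few}
Let $\phi$ be any density. All initial distributions below have full support.
\begin{enumerate}
\item[(a)] If $R=0$, the exponent exists and is independent of $\mu$, with no moment assumption. It is continuous at $\ba$ if $a_p\ne0$.
\item[(b)] Let $R<1$, $s>0$ and $\E(\xi^+)^s<\infty$. If $\limsup\pi_n^{1/n}>R^s$ for one $\mu$ with finite $s$-th moment, then the exponent exists for all such $\mu$ and is the same for all of them.
\item[(c)] If $R\ge1$, the formulas of Theorem~\ref{thm:main} hold as soon as $\E(\xi^+)^D+\int|x|^D\dd\mu<\infty$. When $R=1$ and $\kappa_1<1$ we retain the exponential moments of $\mu$.
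\end{enumerate}
\end{thm}

One might hope that the exponent exists for all $\ba$ and all $\phi$. This is false, and neither of the two assumptions of moments of all orders in Theorem~\ref{thm:main} can be reduced to a fixed order.

\begin{thm}\label{thm:sharp}
For every $s>0$ and $R>0$ there are $p$ and $\ba\in\R^p$ with $R(\ba)=R$ such that $\pi_n^{1/n}$ fails to converge in each of the following situations:
\begin{enumerate}
\item[(a)] $\mu$ has density proportional to $e^{-|x|^2}$, and $\phi$ is a suitable density with $\E|\xi|^s<\infty$;
\item[(b)] $\xi$ is uniform on $[-1,1]$, and $\mu$ is a suitable law of full support with finite $s$-th moment.
\end{enumerate}
\end{thm}

For positive coefficients we can give a necessary and sufficient condition on $\mu$.

\begin{ppn}\label{ppn:pos}
Let $a_1,\ldots,a_p>0$ with $\sum a_j<1$, and let $\phi$ be any density. There is $\lambda\in[0,1]$ such that, for $\mu$ of full support,
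$$\pi_n^{1/n}\to\lambda\quad\Longleftrightarrow\quad\int|x|^s\dd\mu<\infty\ \text{ for all $s>0$ with }R^s>\lambda .$$
\end{ppn}

For $p=1$, the problem of characterizing the initial laws that give the universal exponent was posed in \cite[Section 2]{HKW}. The proposition solves it for absolutely continuous innovations and laws of full support. The processes in our proof of Theorem~\ref{thm:sharp} are unstable. We do not know whether the exponent exists for every \emph{stable} $\ba$ and every density $\phi$ when $\mu$ has light tails.

\section{Exponents for concrete cases}\label{sec:ex}

The following values come from substituting into Theorem~\ref{thm:main}.
\begin{itemize}
\item For $Z_n=-Z_{n-1}+6Z_{n-2}+\xi_n$ the roots are $2$ and $-3$. Hence $\lambda=2/3$, whatever the innovation density. For such processes the exponential rate in the upper bound of \cite[Section 3.1]{Bau} is therefore sharp.
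\item For $Z_n=-2Z_{n-1}+3Z_{n-2}+\xi_n$ the roots are $1$ and $-3$. Hence $\lambda=\frac13\inf_{\theta\ge0}\E e^{\theta\xi}$.
\item For $Q(z)=(z-1)^m$ and $\xi\sim\mathcal N(-b,1)$ with $b\ge0$, we get $\lambda=\exp\big(-b^2(2m-1)/(2m^2)\big)$.
\end{itemize}

\section{Proof of the result of Section \ref{sec:intro}}\label{sec:proof1}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Put $T_a:=K_a^N$, $\tau:=\beta^N$ and $t(a):=r(a)^N$. Iterating (i) gives
\begin{equation}\label{eq:iter}
T_a^nV\le\tau^nV+C/(1-\tau),
\end{equation}
so $t(a)\le1$. The upper bound on $\pi_n$ follows from $K_a^n\one\le\|K_a^n\|V$.

\emph{Step 1: approximate eigenfunctions.} Suppose that $a_k\to a$ and $t_k\to t>\tau$, and that $f_k\ge0$ satisfy $\|f_k\|=1$ and $\|T_{a_k}f_k-t_kf_k\|\to0$. We claim that $T_a\psi=t\psi$ for some continuous $\psi\ne0$ with $0\le\psi\le V$.

By (i) and (ii), the functions $T_{a_k}f_k$ are bounded and equicontinuous on each compact set $\{V\le L\}$. Along a subsequence they converge uniformly on all these sets. Hence $f_k$ converges in the same way to a continuous $\psi$. By (ii) and dominated convergence, $T_a\psi=t\psi$. Choose $L$ with $\tau+C/L<t$. On $\{V>L\}$ we have $f_k/V\le(\tau+C/L+o(1))/t_k$, which stays away from $1$. So $\sup_{V\le L}f_k/V=1$ for large $k$, and $\psi\ne0$.

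\emph{Step 2: the eigenfunction.} For $t>t(a)$ let $h_{a,t}:=\sum_{n\ge0}t^{-n-1}T_a^nV$. Then
$$T_ah_{a,t}=th_{a,t}-V\le(t-1/\|h_{a,t}\|)\,h_{a,t}.$$
As $h_{a,t}$ is comparable to $V$, this gives $\|h_{a,t}\|\ge1/(t-t(a))$. Suppose $t(a)>\tau$. Step 1, applied to $h_{a,t}/\|h_{a,t}\|$ with $t\downarrow t(a)$, yields $\psi$ with $T_a\psi=t(a)\psi$. The function $\sum_{j<N}r(a)^{-j}K_a^j\psi$ is then an eigenfunction of $K_a$. It lies in the range of $T_a$, so it is continuous by (ii).

\emph{Step 3: continuity.} Let $a_k\to a$, and pass to a subsequence with $t(a_k)\to t_*$. If $t_*>\tau$, Step 1 applied to the eigenfunctions of $T_{a_k}$ gives $t_*\le t(a)$. It remains to exclude $\max(t_*,\tau)<t(a)$.

The operator $\one_{\{V\le L\}}T_a$ is compact by (ii), and $\|\one_{\{V>L\}}T_a\|\le\tau+C/L$. So the essential spectral radius of $T_a$ is at most $\tau$, and only countably many eigenvalues exceed $\tau$. Pick $t\in(\max(t_*,\tau),t(a))$ that is not an eigenvalue. By Step 1, the norms $\|h_{a_k,t}\|$ are bounded by some $C'$ for large $k$. Hence $T_{a_k}^nV\le C't^{n+1}V$. By (ii) and induction on $n$, we have $T_{a_k}^nV\to T_a^nV$ pointwise. It follows that $t(a)\le t$, a contradiction.

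\emph{Step 4: the lower bound.} Let $t=t(a)>\tau$ and $u_n:=\int T_a^nV\dd\mu$. Then $\mu(\psi)t^n\le u_n\le t^ne^{o(n)}$, and $\mu(\psi)>0$ since $\mu$ has full support. By \eqref{eq:iter},
$$\mu(\psi)t^{n+j}\le u_{n+j}\le\tau^ju_n+\frac{C}{1-\tau}\,\pi_{nN}.$$
For $j=\lceil\eps n\rceil$, the term $\tau^ju_n$ is negligible compared with the left side. So $\liminf\pi_{nN}^{1/n}\ge t^{1+\eps}$. Let $\eps\downarrow0$ and use that $\pi_n$ is non-increasing.
\end{proof}

\section{Proofs of the results of Section \ref{sec:AR}}\label{sec:proof2}

Put $q(w):=1-\sum_ja_jw^j=\prod_j(1-z_jw)$. For a polynomial or Laurent series $h=\sum h_jw^j$, write $(h*Y)_k:=\sum_jh_jY_{k-j}$. Thus \eqref{eq:AR} reads $q*Z=\xi$. Equivalently, $X_n=AX_{n-1}+\xi_n{\bf e}$, where $A$ is the companion matrix of $Q$ and ${\bf e}=(0,\ldots,0,1)$. The matrix $\Gamma:=(A^{p-1}{\bf e},\ldots,A{\bf e},{\bf e})$ is triangular with unit diagonal.

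Note that $R$ is upper semicontinuous in $\ba$, and that $q(1)>0$ when $R<1$. Constants may change from line to line but never depend on $n$.

\subsection{A bound along non-negative paths}

We use P\'olya's theorem \cite[Theorem 56]{HLP}: if a real polynomial $h$ is positive on $[0,\infty)$, then for large $N_0$ all coefficients of $(1+w)^{N_0}h(w)$, up to its degree, are positive. Multipliers with non-negative coefficients were already used for persistence in \cite[Section 3]{DDY}.

\begin{lem}\label{lem:path}
There are numbers $g_j\ge0$ and $C_0<\infty$ such that on $\Omega_n$
\begin{equation}\label{eq:g}
0\le Z_n\le\sum_{k=1}^ng_{n-k}\xi_k+C_0|X_0|\max_{1\le k\le p\wedge n}g_{n-k}.
\end{equation}
If $R=0$, only finitely many $g_j$ are non-zero. If $R=1$, then $g_j$ is non-decreasing and $g_j\sim cj^{m-1}$ with $c>0$. In all cases, for every $\rho>R$ there is $C_\rho$ such that on $\Omega_n$
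\begin{equation}\label{eq:path}
|X_n|\le C_\rho\Big(\rho^n|X_0|+\sum_{k=1}^n\rho^{n-k}\xi_k^+\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $q=q_+q_0$, where $q_+$ is the product of the factors $1-z_jw$ with $z_j\in(0,\infty)$. Then $q_0>0$ on $[0,\infty)$. So for some $N_0$ the polynomial $P:=(1+w)^{N_0}q_0$ has non-negative coefficients, and $P(0)=1$. Define
$$g(w)=\sum_{j\ge0}g_jw^j:=(1+w)^{N_0}/q_+(w).$$
Expanding the geometric series shows that $g_j\ge0$ and $g_j=O(\rho^j)$ for every $\rho>R$. It also gives the assertions for $R=0$ and $R=1$.

As formal power series,
$$q(w)\sum_{k\ge1}Z_kw^k=\sum_{k\ge1}(\xi_k+\ell_k)w^k,$$
where $\ell_k=\sum_{j=k}^pa_jZ_{k-j}$ for $k\le p$ and $\ell_k=0$ for $k>p$. Multiply by $g$ and use $gq=P$. On $\Omega_n$ the coefficient of $w^n$ on the left is at least $Z_n$. This is \eqref{eq:g}, and \eqref{eq:path} follows.
\end{proof}

\subsection{The upper bound}

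The next estimate develops the small ball argument that \cite{Bau} used for one dominant negative root. Put $J:=\prod_{|z_j|>\bar R}|z_j|$, so that $\Delta=\bar R^D/J$. Fix $\theta\ge0$, with $\theta=0$ unless $R=1$. Let $\theta_k:=\theta g_{n-k}/g_n\in[0,\theta]$, read as $0$ when $\theta=0$, and set
$$M_n:=1+|X_0|+\max_{k\le n}\xi_k^+,\qquad E_n:=\exp\Big(C_0\theta|X_0|+\sum_{k=1}^n\theta_k\xi_k\Big).$$

\begin{lem}\label{lem:upper}
Let $\phi$ and $\mu$ be arbitrary, and let $\rho>\bar R$, $\delta\in(0,1)$ and $H>0$. There is $C$ such that for all large $n$ and all $y\in[1,\infty]$,
\begin{equation}\label{eq:upper}
\pi_n\le e^{-Hn}+\P(M_n>y)+Cn\,\rho^{Dn}J^{-(1-\delta)n}\,\E\big[(M_n\wedge y)^DE_n\big].
\end{equation}
Consequently, if $\E(\xi^+)^D+\int|x|^D\dd\mu<\infty$, then $\limsup\pi_n^{1/n}\le\Delta$. If also $R=1$ and $\mu$ has all exponential moments, then $\limsup\pi_n^{1/n}\le\kappa_m\Delta$.
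\end{lem}

\begin{proof}
By Lemma~\ref{lem:path}, on $\Omega_n$ we have $E_n\ge1$ and $|X_n|\le C\rho^nM_n$. Take $\lfloor\delta n/p\rfloor$ disjoint blocks of $p$ consecutive indices in $[1,\delta n]$. Call a block \emph{good} if $|\xi_k|\le B$ and $\phi(\xi_k)\le B$ for all its indices $k$. For $B$ and $n$ large, the probability that no block is good is at most $e^{-Hn}$.

Fix a block $I$, and let $j$ be its last index. Let $M'$ and $E'$ be the values of $M_n$ and $E_n$ when the innovations in $I$ are replaced by $0$. If $I$ is good, then $M'\le M_n\le(1+B)M'$ and $|\log(E_n/E')|\le p\theta B$.

Let $\Pi$ be the spectral projection of $A$ for the roots of modulus greater than $\bar R$. Its range has dimension $D$, and on this range $A$ has determinant $\pm J$. Condition on $X_0$ and the innovations outside $I$. Then $\Pi X_n=A^{n-j}\Pi\Gamma\xi_I+\text{const}$. So $|X_n|\le h$ confines $\Pi\Gamma\xi_I$ to a set of $D$-dimensional volume at most $Ch^DJ^{-(n-j)}$. The map $\Pi\Gamma$ is onto the range of $\Pi$. On the event that $I$ is good, $\xi_I$ lies in $[-B,B]^p$ and has density at most $B^p$. Hence the conditional probability of $\{|X_n|\le h,\ I\text{ good}\}$ is at most $Ch^DJ^{-(n-j)}$.

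Taking $h=C\rho^n(M'\wedge y)$ gives
$$\P(\Omega_n,\ M_n\le y,\ I\text{ good})\le C\rho^{Dn}J^{-(1-\delta)n}\,\E[(M'\wedge y)^DE'].$$
The pair $(M',E')$ is independent of the event that $I$ is good. Restricting to that event shows that the last expectation is at most $C\,\E[(M_n\wedge y)^DE_n]$. Summing over $I$ proves \eqref{eq:upper}.

Now take $y=\infty$. For $\theta=0$ we have $\E M_n^D\le Cn$. Letting $\rho\downarrow\bar R$, $\delta\downarrow0$ and $H\to\infty$ gives the bound $\Delta$.

Suppose next that $R=1$, that $\mu$ has all exponential moments, and that $\Lambda$ is finite at some point beyond $\theta>0$. We have $M_n^D\le C(1+|X_0|^D+\sum_k(\xi_k^+)^D)$. By independence and $g_j\sim cj^{m-1}$,
$$\E[M_n^DE_n]\le Cn\exp\sum_{k=1}^n\Lambda(\theta_k)=e^{n\Psi(\theta)+o(n)},\qquad\Psi(\theta):=\int_0^1\Lambda(\theta t^{m-1})\dd t.$$
By convexity, $\Psi(u\theta)\le u\Psi(\theta)$ for $u\in(0,1)$. So these values of $\theta$, together with $\theta=0$, suffice to approach $\inf\Psi=\log\kappa_m$.
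\end{proof}

\subsection{The lower bounds}

We first choose the innovations and then integrate over the starting point. The factor $\Delta$ arises from the volume computation behind Bowen's formula for the entropy of a linear map \cite{Bow}.

\begin{lem}\label{lem:fubini}
Let $\cG_n\subset\R^n$ be Borel sets and let $c,C>0$. Suppose that for each $(\xi_1,\ldots,\xi_n)\in\cG_n$ there is a sequence $(Y_k)_{-p<k\le n}$ with $(q*Y)_k=\xi_k$ for $1\le k\le n$ and $|Y_k|\le C$ for $k\le0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $R\ge1$, $Y_k\ge-CR^k$ for $1\le k\le n$, and $\mu$ has full support;
\item[(b)] $R<1$, $Y_k\ge c$ for $-p<k\le n$, and $\mu$ has a positive continuous density on $S$.
\end{enumerate}
Then $\liminf\pi_n^{1/n}\ge\Delta\cdot\liminf\P(\cG_n)^{1/n}$.
\end{lem}

\begin{proof}
Let $W_n:=\{x\in\R^p:|A^kx|\le\bar R^k\text{ for }0\le k\le n\}$. On the real invariant subspace belonging to the roots of modulus $u$, we have $\|A^k\|\le C_\eps(u+\eps)^k$. So $W_n$ contains a product of balls in these subspaces, with radii $c_\eps\min(1,\bar R/(u+\eps))^n$. Hence $\liminf{\rm vol}(W_n)^{1/n}\ge\Delta$. Write $Y^0:=(Y_{1-p},\ldots,Y_0)$.

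In case (b), for innovations in $\cG_n$, every starting point in $Y^0+cW_n$ lies in a fixed compact subset of $S$ and survives $n$ steps. Fubini's theorem gives $\pi_n\ge c'\,{\rm vol}(W_n)\P(\cG_n)$.

In case (a) we may lower $p$ and assume $a_p\ne0$, so that $A$ is invertible. Let $v:=(R^{1-p},\ldots,R^{-1},1)$, so that $Av=Rv$. For large $L$, every starting point in $Lv+Y^0+W_n$ survives $n$ steps. All these points lie in $Lv+F$, where $F:=\{|y|\le C+1\}$. By Fubini's theorem and the Markov property at time $2p$, it suffices to show that for large $L$
\begin{equation}\label{eq:launch}
\mu K^{2p}\ge c_L\,{\rm Leb}\quad\text{on }Lv+F,\qquad\text{for some }c_L>0.
\end{equation}

We have $X_{2p}=A^{2p}X_0+A^p\Gamma(\xi_1,\ldots,\xi_p)+\Gamma(\xi_{p+1},\ldots,\xi_{2p})$. Restrict to the event that $|\xi_k|\le B$ and $\phi(\xi_k)\le B$ for all $k\le 2p$, with $B$ large. On this event, the sum of the last two terms has a sub-probability density that is the convolution of two non-zero bounded densities of compact support. This convolution is continuous, so it is at least some $c'>0$ on a ball $\{|y-y_0|<\eta\}$.

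The open sets $O_y:=\{x:|A^{2p}x+y_0-y|<\eta\}$, $y\in F$, are uniformly bounded. So for large $L$ the sets $LR^{-2p}v+O_y$ lie in $S$, and paths starting from them with $|\xi_k|\le B$ survive $2p$ steps. The density of $\mu K^{2p}$ at $Lv+y$ is therefore at least $c'\mu(LR^{-2p}v+O_y)$. This function of $y$ is positive and lower semicontinuous, hence bounded below on $F$. This proves \eqref{eq:launch}.
\end{proof}

Roots on the unit circle turn typical innovations into polynomially growing fluctuations. The next lemma shows that these can be kept bounded at an arbitrarily small exponential cost.

\begin{lem}\label{lem:steer}
Given $\ba\in\R^p$, $B,\sigma>0$ and $\eps\in(0,1)$, there are $\delta>0$, $C<\infty$ and a neighborhood of $\ba$ with the following property. Let $q'$ correspond to a vector $\ba'$ in this neighborhood. Let $\xi_1,\ldots,\xi_n$ be independent, with laws $\nu_k$ on $[-B,B]$, means $\bar x_k$ and variances $\sigma_k^2\ge\sigma^2$. Let $f_k$ be numbers with $|f_k-\bar x_k|\le\delta$. Then, with probability at least $\frac12e^{-2\eps n}$, there is a real sequence $(U_k)_{-p<k\le n}$ such that
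$$\max_k|U_k|\le C,\qquad (q'*U)_k=\xi_k-f_k\quad(1\le k\le n).$$
\end{lem}

\begin{proof}
Choose $\delta_1\in(0,1)$ such that $Q$ has no root with modulus in $(1,1+2\delta_1]$. Let $\ell>1/\delta_1$ be an integer, to be fixed below. For $\ba'$ near $\ba$ we have a real factorization $q'=q_sq_u$ of the following form:
\begin{itemize}
\item $q_s=\prod_{i=1}^p(1-\zeta_iw)$ with $|\zeta_i|\le1+1/\ell$, where some $\zeta_i$ may vanish;
\item $q_u$ is a product of factors $1-zw$ with $|z|\ge1+\delta_1$.
\end{itemize}
The Laurent coefficients of $1/q_u$ on the unit circle have absolute sum at most $\delta_1^{-p}$. Define the real polynomial
$$G(w):=\prod_{i=1}^p\Big(1-\frac1\ell\sum_{j=1}^\ell(\zeta_iw)^j\Big)=1+\sum_{j=1}^{p\ell}G_jw^j .$$
Since $|\zeta_i|^\ell\le e$, we have $|G_j|\le(2e)^p/\ell$ for $j\ge1$. The $i$-th factor is divisible by $1-\zeta_iw$. Thus $G=q_s\tilde G$, where the coefficients of the polynomial $\tilde G$ have absolute sum at most $(e\ell)^p$.

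Put $\delta:=\eps\sigma^2/(6B)$. We define recursively a new law $\Q$ for $(\xi_k)$, together with variables $\eta_k$, which are $0$ for $k\notin[1,n]$. Given the past, set $u_k:=\sum_{j\ge1}G_j\eta_{k-j}$. Let $\hat u_k$ be the point of $[-3\delta,3\delta]$ nearest to $f_k-\bar x_k+u_k$. Under $\Q$, the conditional law of $\xi_k$ is
$$\big(1+\hat u_k(x-\bar x_k)/\sigma_k^2\big)\,\nu_k({\rm d}x).$$
The bracket lies in $[1-\eps,1+\eps]$. So this is a probability measure with mean $\bar x_k+\hat u_k$, and ${\rm d}\Q/{\rm d}\P\le e^{\eps n}$. Set $\eta_k:=\xi_k-\bar x_k-\hat u_k$. Under $\Q$ these are martingale differences bounded by $2B$.

Cut $[1,n]$ into consecutive blocks of length $p\ell$, the last one possibly shorter. Call a block $I$ \emph{calm} if
$$\Big|\sum_{i\in I,\,i<k}G_{k-i}\eta_i\Big|\le\delta\qquad\text{for all }k.$$
At most $2p\ell$ values of $k$ give a non-zero sum. By Azuma's inequality, the conditional $\Q$-probability that $I$ is not calm, given the earlier blocks, is at most $4p\ell e^{-c\ell}$. Here $c>0$ depends only on $p$, $B$ and $\delta$. Fix $\ell$ so large that this bound is at most $\frac12$ and $2^{-1/(p\ell)}\ge e^{-\eps}$. Then all blocks are calm with $\Q$-probability at least $\frac12e^{-\eps n}$, and hence with $\P$-probability at least $\frac12e^{-2\eps n}$.

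Each $u_k$ involves at most two blocks. So when all blocks are calm, $|u_k|\le2\delta$ and $\hat u_k=f_k-\bar x_k+u_k$. This means that $\xi_k-f_k=(G*\eta)_k$ for $1\le k\le n$. The sequence $U:=(1/q_u)*\tilde G*\eta$ then has the required properties, with $C=2B(e\ell/\delta_1)^p$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $\phi$ be any density and let $\mu$ have full support. Then $\liminf\pi_n^{1/n}\ge\Delta$ if $R>1$, and $\liminf\pi_n^{1/n}\ge\kappa_m\Delta$ if $R=1$.
\end{lem}

\begin{proof}
\emph{The case $R>1$.} Choose $\rho\in(1,R)$ different from every $|z_j|$. Expand $1/q=\sum_{j\in\Z}\gamma_jw^j$ on the circle $|w|=1/\rho$, so that $\sum|\gamma_j|\rho^{-j}<\infty$. For innovations in $\cG_n:=[-B,B]^n$, the sequence $Y_k:=\sum_{i=1}^n\gamma_{k-i}\xi_i$ solves the recursion and satisfies $|Y_k|\le CB\rho^k$. Lemma~\ref{lem:fubini}(a) gives the lower bound $\Delta\,\P(|\xi|\le B)$. Let $B\to\infty$.

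\emph{The case $R=1$.} If $\P(\xi>0)=0$, then $\kappa_m=0$ and there is nothing to prove. Otherwise take $B$ with $\P(0<\xi\le B)>0$, and set
$$\Lambda_B(\theta):=\log\E[e^{\theta\xi};\,|\xi|\le B],\qquad\Psi_B(\theta):=\int_0^1\Lambda_B(\theta t^{m-1})\dd t .$$
Each $\Psi_B$ is smooth and convex, and tends to $\infty$ as $\theta\to\infty$. Also $\Psi_B\uparrow\Psi$ as $B\to\infty$. The minimizers on $[0,\infty)$ thus remain bounded. If $\theta_*$ is one of their limit points, then $\lim_B\min\Psi_B\ge\Psi_{B'}(\theta_*)$ for every $B'$. Therefore
\begin{equation}\label{eq:trunc}
\lim_{B\to\infty}\min_{\theta\ge0}\Psi_B(\theta)=\log\kappa_m .
\end{equation}

Fix $B$ and a minimizer $\theta$, so that $\Psi_B'(\theta)\ge0$ and $\theta\Psi_B'(\theta)=0$. Define smooth functions on $\R$ by
$$f(t):=\Lambda_B'\big(\theta(1-t)^{m-1}\big),\qquad F(t):=\frac{t^m}{(m-1)!}\int_0^1(1-u)^{m-1}f(tu)\dd u .$$
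Then $F^{(m)}=f$. Since $f$ is non-increasing on $[0,1]$,
$$F(t)\ge t^mF(1)=t^m\Psi_B'(\theta)/(m-1)!\ge0,\qquad0\le t\le1.$$
Write $q=(1-w)^mq_1$, where $q_1(1)>0$, and put $y_k:=n^mF(k/n)/q_1(1)$. Then $y_k\ge0$ for $1\le k\le n$, and $y_k=O(1)$ for $-p<k\le0$. By Taylor's formula,
$$f_k:=(q*y)_k=f(k/n)+O(1/n),\qquad\text{uniformly in }1\le k\le n.$$

Now let $\theta_k:=\theta(1-k/n)^{m-1}$, and let $\nu_k$ have density $e^{\theta_kx-\Lambda_B(\theta_k)}\phi(x)$ on $[-B,B]$. Its mean is $f(k/n)$, and the variances are bounded away from $0$. So for large $n$, Lemma~\ref{lem:steer} with $\ba'=\ba$ provides a set $\cG_n\subset[-B,B]^n$ of $\bigotimes\nu_k$-measure at least $\frac12e^{-2\eps n}$. On this set, $Y:=y+U$ satisfies the hypotheses of Lemma~\ref{lem:fubini}(a).

It remains to undo the tilt. On $\cG_n$,
$$\sum_k\theta_k\xi_k=\sum_k\theta_kf_k+\sum_k\theta_k(q*U)_k .$$
The first sum is $n\theta\Psi_B'(\theta)+O(1)=O(1)$. The second is $O(1)$ by summation by parts, because $1-w$ divides $q$, $U$ is bounded, and $\theta_k$ is monotone and bounded. Under the original law, therefore,
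$$\P(\cG_n)\ge\exp\Big(\sum_k\Lambda_B(\theta_k)-2\eps n-O(1)\Big)=e^{n\Psi_B(\theta)-2\eps n-O(1)} .$$
Apply Lemma~\ref{lem:fubini}(a), let $\eps\downarrow0$, and use \eqref{eq:trunc}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:cont} and \ref{thm:few}}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Part (c) is the combination of Lemmas~\ref{lem:upper} and~\ref{lem:lower}.

(b) Put $V_s(x):=1+|x|^s$, and let $r_s(\ba)$ be the spectral radius of $K$ on $\cB_{V_s}$. We check that for each $\beta\in(R^s,1)$, Theorem~\ref{thm:abstract} applies to the kernels $K_{\ba'}$ with $\ba'$ near $\ba$.

For $\ba'$ in a bounded set and fixed $N$, the recursion gives on $\Omega_N$
\begin{equation}\label{eq:crude}
\max_{k\le N}|X_k|\le C_N\Big(|X_0|+\sum_{k\le N}\xi_k^+\Big).
\end{equation}
In particular $K_{\ba'}V_s\le CV_s$. Choose $\rho>R$ with $\rho^s<\beta$, and then $N\ge p$ with $(4C_\rho\rho^N)^s\le\beta^N$. A path with coefficients $\ba'$ is a path with coefficients $\ba$ and innovations $\xi_k+\sum_j(a_j'-a_j)Z_{k-j}$. So for $\ba'$ close enough to $\ba$, \eqref{eq:path} and \eqref{eq:crude} give
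$$|X_N|\le2C_\rho\rho^N|X_0|+C\sum_{k\le N}\xi_k^+\qquad\text{on }\Omega_N .$$
Hence $K_{\ba'}^NV_s\le\beta^NV_s+C$, which is (i).

Given $X_0=x$, the density of $(Z_1,\ldots,Z_N)$ is $\phi^{\otimes N}$ composed with an affine map of determinant $1$. This map depends continuously on $(\ba',x)$, so the density is continuous in $L^1$. Thus $K_{\ba'}^N(x,\cdot)$ is continuous in total variation. By \eqref{eq:crude}, $V_s$ is uniformly integrable for these measures, locally in $(\ba',x)$. This gives (ii).

We conclude that $\limsup\pi_n^{1/n}\le r_s$ for every $\mu$ with finite $s$-th moment. If $r_s>R^s$ and $\mu$ also has full support, then $\pi_n^{1/n}\to r_s$. This proves (b).

(a) Given two initial laws, choose a continuous, concave, increasing, unbounded function $\omega$ with $\omega(0)=0$ such that $\omega(\xi^+)$ is integrable and $\omega(|x|)$ is integrable under both laws. Put $V:=1+\omega(|x|)$. Since $g$ is a polynomial, \eqref{eq:g} gives $|X_N|\le C\sum_{k\le N}\xi_k^+$ on $\Omega_N$ for some $N\ge p$. As $\omega$ is subadditive, $K^NV\le C$. The remaining hypotheses are checked as in (b).

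So Theorem~\ref{thm:abstract} applies with every $\beta\in(0,1)$. For both laws, $\pi_n^{1/n}$ tends to the spectral radius on $\cB_V$, also when that radius is $0$. If $a_p\ne0$, the coefficients of $(1+w)^{N_0}q$ remain positive near $\ba$. The bounds are then locally uniform in the coefficients, which gives continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (a) and (b) are contained in Theorem~\ref{thm:few}(c). Let $R<1$. If $r_s>R^s$ for some $s$, the exponent exists and equals $r_s$. Otherwise $\limsup\pi_n^{1/n}\le\inf_sR^s=0$. In both cases $\lambda$ exists, does not depend on $\mu$, and satisfies
\begin{equation}\label{eq:rs}
\max(\lambda,R^s)=\max(r_s,R^s)\qquad\text{for all }s>0.
\end{equation}
If $\lambda>0$, then $r_s=\lambda$ for all large $s$, and Theorem~\ref{thm:abstract} gives the statement on eigenvalues. The bound $\lambda\le\Delta$ is in Lemma~\ref{lem:upper}.

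\emph{Positivity.} Suppose $\P(\xi>0)>0$. Take a Lebesgue point $x_0>0$ of $\phi$ with $\phi(x_0)>0$. As $h\downarrow0$, the law of $(\xi-x_0)/h$ conditioned on $[-1,1]$ tends to the uniform law. So for small $h$ its variance is at least $1/4$. Apply Lemma~\ref{lem:steer} to this law, with $B=1$, $\sigma=\eps=1/2$, and $f_k$ equal to its mean $\bar x$. The constant $C$ does not depend on $h$. On a set of innovations of probability at least $\frac12\big(e^{-1}\P(|\xi-x_0|\le h)\big)^n$, the recursion has the solution
$$Y=(x_0+h\bar x)/q(1)+hU.$$
For small $h$ this is bounded and bounded away from $0$. Since $\lambda$ does not depend on $\mu$, Lemma~\ref{lem:fubini}(b) gives $\lambda>0$.

\emph{The bound $\lambda<1$.} Suppose that $\P(\xi\le-c)>0$ for some $c>0$, and that $\lambda=1$. By \eqref{eq:iter}, the eigenfunction $\psi=K\psi$ is bounded. Since $\psi(x)\le\P_x(\Omega_n)\sup\psi$ for all $n$, the chain started at some $x$ survives forever with positive probability.

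Fix $\rho\in(R,1)$, extend $(\xi_k)$ to an i.i.d.\ sequence on $\Z$, and put $\Sigma_j:=\sum_{k\le j}\rho^{j-k}\xi_k^+$. Choose $L$ with $\P(\Sigma_0\le L)>0$. By ergodicity, for every $N$ there is almost surely some $j\ge0$ with $\Sigma_j\le L$ and $\xi_{j+1},\ldots,\xi_{j+N}\le-c$. On a surviving path, \eqref{eq:path} then bounds both $|X_j|$ and $|X_{j+N}|$ by $C(|x|+L)$. Summing the recursion gives
$$-cN\ge\sum_{k=j+1}^{j+N}\xi_k\ge q(1)\sum_{k=j+1}^{j+N}Z_k-C(|x|+L)\ge-C(|x|+L).$$
This is false for large $N$.

Finally, let $\phi>0$ almost everywhere and let $\ba$ be arbitrary. The upper bounds did not use the support of $\mu$. For the lower bounds, replace $\mu$ by the normalization of $\mu K^p$, which has full support and all moments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
\emph{The case $R<1$.} Fix $\beta\in(0,1)$ and $s$ with $R^s<\beta$. For $\ba'$ near $\ba$ we have $R(\ba')^s<\beta$. By \eqref{eq:rs}, $\max(\lambda(\ba'),\beta)=\max(r_s(\ba'),\beta)$, and this is continuous by Theorem~\ref{thm:abstract}. Let $\beta\downarrow0$.

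\emph{The case $R>1$.} If $m$ is odd, then $Q$ changes sign at $R$. So $R(\cdot)$ is continuous at $\ba$, and hence so is $\lambda=\Delta$. If $m$ is even, replace the factor $(z-R)^m$ of $Q$ by $((z-R)^2+\eta)^{m/2}$. For the resulting vectors $\ba_\eta$, the number $\bar R(\ba_\eta)=R'<R$ does not depend on $\eta>0$. Therefore
$$\limsup_{\eta\downarrow0}\lambda(\ba_\eta)\le\lim_{\eta\downarrow0}\Delta(\ba_\eta)=\prod_{|z_j|>R'}\frac{R'}{|z_j|}<\Delta(\ba)=\lambda(\ba).$$

\emph{The case $R=1$, $\kappa_1<1$.} Multiply all roots by $t>1$. The exponent of the new process is $\Delta(\ba)$, which exceeds $\lambda(\ba)=\kappa_m\Delta(\ba)$. Let $t\downarrow1$.

\emph{The case $R=1$, $\kappa_1=1$.} Here $\bar R$, and hence $\Delta$, is continuous at $\ba$. We always have $\lambda(\ba')\le\Delta(\ba')$, with equality if $R(\ba')\ge1$. It remains to bound $\lambda(\ba')$ from below when $R(\ba')<1$. For such $\ba'$ the corresponding polynomial satisfies $q'(1)>0$, and $q'(1)\to0$ as $\ba'\to\ba$.

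Fix $\eps\in(0,1)$. By \eqref{eq:trunc} with $m=1$, there is $B$ such that the minimizer $\theta\ge0$ of $\Lambda_B$ satisfies $\Lambda_B(\theta)\ge-\eps$. Let $\nu$ have density $e^{\theta x-\Lambda_B(\theta)}\phi(x)$ on $[-B,B]$. Its mean $\bar x$ satisfies $\bar x\ge0$ and $\theta\bar x=0$.

Take $\delta$ and $C$ from Lemma~\ref{lem:steer}. For $\ba'$ close to $\ba$, that lemma applies with $\nu_k=\nu$ and $f_k=\bar x+(C+1)q'(1)$. On the resulting set $\cG_n$, the recursion with coefficients $\ba'$ has the bounded solution
$$Y=\bar x/q'(1)+C+1+U\ge1.$$
Moreover, if $\ba'$ is close enough to $\ba$, then on $\cG_n$
$$\theta\sum_k\xi_k\le n\theta(2C+1)q'(1)+O(1)\le\eps n+O(1).$$
Undoing the tilt gives $\P(\cG_n)\ge ce^{-4\eps n}$. Lemma~\ref{lem:fubini}(b) now yields $\lambda(\ba')\ge e^{-4\eps}\Delta(\ba')$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:sharp} and Proposition \ref{ppn:pos}}

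\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $b:=2\max(R,1)$, and choose an integer $d\ge1$ with $2^{-d}<\frac12(R/b)^{2s}$. Take
$$Q(z)=(z-R)(z^d+b^d).$$
Its only positive root is $R$, and $\Delta=2^{-d}$. The roots are simple. So a solution of \eqref{eq:AR} with initial values and innovations in $[-1,1]$ satisfies $|Z_k|\le C_1b^k$ for some $C_1\ge1$. Put
$$n_i:=(i!)^2,\qquad x_i:=C_1b\,(b/R)^{n_i},\qquad w_i:=2^{-i-2}x_i^{-s},\qquad i\ge1.$$
Let $u$ be the uniform density on $[-1,1]$, and let $\mu_0$ have density proportional to $e^{-|x|^2}$ on $S$.

(a) Take $\mu=\mu_0$ and
$$\phi:=\Big(1-2\sum_iw_i\Big)u+\sum_iw_i\big(u(\cdot-x_i)+u(\cdot-b^dx_i)\big).$$
Then $\E|\xi|^s<\infty$. With zero initial values, the innovations $\xi_1=x_i$, $\xi_{d+1}=b^dx_i$ and $\xi_k=0$ otherwise produce the path $Z_k=x_iR^{k-1}$. Suppose that $|X_0|\le1$ and that $\xi_1,\ldots,\xi_{n_i}$ are within distance $1$ of these values. Then $Z_k\ge x_iR^{k-1}-C_1b^k\ge0$ for $k\le n_i$. Hence $\pi_{n_i}\ge cw_i^22^{-n_i}$, and
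$$\limsup\pi_n^{1/n}\ge\tfrac12(R/b)^{2s}>2^{-d}.$$

Next take $n=in_i$ and $y=2+n+b^dx_i=e^{o(n)}$. Then
$$\P(M_n>y)\le\mu_0(|x|>n)+2n\sum_{j>i}w_j.$$
This decays faster than exponentially in $n$, because $n_{i+1}/n\to\infty$. Applying \eqref{eq:upper} with $\theta=0$ along these $n$ gives $\liminf\pi_n^{1/n}\le\Delta=2^{-d}$.

(b) Take $\phi=u$ and $\mu:=(1-\sum_iw_i)\mu_0+\sum_iw_i\delta_{x_iv}$, where $v=(R^{1-p},\ldots,R^{-1},1)$. This law has a finite $s$-th moment. From $x_iv$ we have $Z_k\ge x_iR^k-C_1b^k\ge0$ for $k\le n_i-1$. So $\limsup\pi_n^{1/n}\ge(R/b)^s>2^{-d}$. The bound $\liminf\pi_n^{1/n}\le2^{-d}$ follows as in (a), with $y=2+n+|v|x_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ppn:pos}]
Here the process is stable and $R\in(0,1)$. With zero innovations, the path from $x\in S$ satisfies $Z_k\ge cR^k|x|$. This is clear for $1\le k\le p$, and follows for larger $k$ by comparison with the solution $R^k$. By stability, innovations in $[-B,B]$ change the path by at most a constant $C_B$. So there are integers $T(y)\sim\log y/\log(1/R)$, as $y\to\infty$, with
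\begin{equation}\label{eq:slide}
\P_x(\Omega_{T(y)})\ge\P(|\xi|\le B)^{T(y)}\qquad\text{for all }x\in S\text{ with }|x|\ge y.
\end{equation}

Let $\alpha:=\sup\{s\ge0:\E(\xi^+)^s<\infty\}$. From any point of $S$, an innovation larger than $y$ leads to a point of $S$ of norm at least $y$. Using this and \eqref{eq:slide} repeatedly, we get for every $\mu$
$$\liminf\pi_n^{1/n}\ge\P(\xi>y)^{1/(T(y)+1)}\,\P(|\xi|\le B).$$
For $s>\alpha$ there are arbitrarily large $y$ with $\P(\xi>y)\ge y^{-s}$. Letting $y\to\infty$ along these, and then $s\downarrow\alpha$ and $B\to\infty$, we obtain $\liminf\pi_n^{1/n}\ge R^\alpha$. This is trivial if $\alpha=\infty$.

Define $\lambda:=\limsup\pi_n(\mu_0)^{1/n}\ge R^\alpha$, with $\mu_0$ as in the previous proof. We claim that $\liminf\pi_n(\mu)^{1/n}\ge\lambda$ for every $\mu$ of full support. If $\lambda=R^\alpha$, this has just been shown. If $\lambda>R^\alpha$, choose $s<\alpha$ with $R^s<\lambda$. Then apply Theorem~\ref{thm:few}(b) to $\mu_0$ and to the normalization of $e^{-|x|^2}\mu({\rm d}x)$, which is at most a constant times $\mu$.

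Suppose that $\mu$ has the stated moments. Any $s>0$ with $R^s>\lambda$ satisfies $s<\alpha$. So Theorem~\ref{thm:few}(b) gives $\limsup\pi_n(\mu)^{1/n}\le R^s$, since otherwise the exponent for $\mu_0$ would exceed $R^s$ as well. Letting $R^s\downarrow\lambda$ proves convergence. If $\lambda=1$, no upper bound is needed.

Conversely, suppose that $\int|x|^s\dd\mu=\infty$ for some $s>0$ with $R^s>\lambda$. Pick $s'>s$ with $R^{s'}>\lambda$. Then $\mu(|x|>y)\ge y^{-s'}$ for arbitrarily large $y$. By \eqref{eq:slide}, $\limsup\pi_n^{1/n}\ge R^{s'}\P(|\xi|\le B)$, which exceeds $\lambda$ for large $B$.
\end{proof}

\end{document}
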